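# The corona property in quotient algebras between $H^\infty$ and the Nevanlinna class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massaneda, Nicolau and Thomas proved that $\mathcal N/B\mathcal N$ has the corona property exactly when the zeros of $B$ form a finite union of interpolating sequences. This is false for $H^\infty$. Among all algebras defined by a compact convex set of harmonic majorants, we determine those for which it is true. In the rotation-invariant case, $H^\infty$ is the only exception. We also show that the analogous theorem stated for the Smirnov class is false, and we find the correct criterion. Finally, we remove the size hypothesis and the multiplicative losses from the invertibility theorem of Nicolau and Thomas.

## 1. Introduction

Let $\rho(z,w)=|z-w|/|1-\bar wz|$ on the unit disc $\mathbb D$, and let $D(z,r)=\{w:\rho(z,w)<r\}$. We set $\rho(z,\emptyset)=1$. Poisson integrals are written $P[\cdot]$.

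### The setting

Let $\mathcal K$ be a convex set of nonnegative harmonic functions on $\mathbb D$ that contains $0$ and $1$ and is compact for locally uniform convergence. Put $\mathcal C=\bigcup_{t>0}t\mathcal K$. A function is *majorized* on a set if it is at most some $H\in\mathcal C$ there. We call
$$\mathcal A=\{f\in\operatorname{Hol}(\mathbb D):\ \log|f|\text{ is majorized on }\mathbb D\}$$
an *admissible algebra*. The main examples are the following.

* $\mathcal K=[0,1]$ gives $H^\infty$.
* $\mathcal K=\{H\ge 0:H(0)\le1\}$ gives the Nevanlinna class $\mathcal N$.
* Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$ and $\Phi(t)/t\to\infty$. The set $\mathcal K=\{P[w]:w\ge0,\ \int\Phi(w)\le1+\Phi(1)\}$ is compact by uniform integrability. It gives the Hardy–Orlicz algebra of Smirnov functions with $\log^+|f|\in L^\Phi(\mathbb T)$. This includes the Privalov classes ($\Phi=t^p$, $p>1$) and $\bigcup_{p>0}H^p$ ($\Phi=e^t-1$).

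We use the same terminology for the cone $\mathcal C=\mathcal Q=\{P[w]:0\le w\in L^1\}$. It gives the Smirnov class $\mathcal N^+$, which is not among the examples above.

A sequence $\Gamma$ of distinct points is *$\mathcal A$-interpolating* if every $w:\Gamma\to\mathbb C$ with $\log^+|w|$ majorized is the restriction of a function in $\mathcal A$.

Let $F\in\mathcal A\setminus\{0\}$. Let $\Lambda$ be its zero sequence, with multiplicities, and let $B=B_\Lambda$ be the corresponding Blaschke product. Put
$$\Omega_H=\{z:\rho(z,\Lambda)\ge e^{-H(z)}\}.$$
For $f=(f_1,\dots,f_n)$, let $|f|$ denote the Euclidean norm. Consider these conditions.

**(a)** *Corona property.* If $f\in\mathcal A^n$ and $-\log|f|$ is majorized on $\Lambda$, then $f_1,\dots,f_n,F$ generate the unit ideal.

**(a′)** The same holds when $n=1$ and $f$ is a Blaschke product.

**(b)** *Weak embedding property.* For every $H\in\mathcal C$, the function $-\log|F|$ is majorized on $\Omega_H$.

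**(c)** $F/B$ is a unit of $\mathcal A$, and $\Lambda$ splits into finitely many $\mathcal A$-interpolating sequences.

### Previous results

For $H^\infty$ and inner $F$, Gorkin, Mortini and Nikolski [GMN] proved (a)⇔(b). An example in that paper, constructed with Treil and Vasyunin, shows that (c) does not follow.

For $\mathcal N$, Massaneda, Nicolau and Thomas [MNT, Theorem A] proved (a)⇔(b)⇔(c). They state the same for $\mathcal N^+$ [MNT, Proposition 5.1 and Theorem 5.2]. See also the survey [MT].

Interpolating sequences were described for $\mathcal N$ and $\mathcal N^+$ in [HMNT], and for Hardy–Orlicz algebras satisfying a $\Delta_2$ condition in [Ha]. To my knowledge, (a)⇒(c) has not been proved for any of these Hardy–Orlicz algebras.

Nicolau and Thomas [NT] refined (a)⇔(b) in $\mathcal N$ to a single level $H$. For a Blaschke product $B$, define:

* $\mathrm{Maj}(H)$: the function $-\log|B|$ is majorized on $\Omega_H$.
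* $\mathrm{Inv}(H)$: every holomorphic tuple $f$ with $|f|\le1$ on $\mathbb D$ and $|f|\ge e^{-H}$ on $\Lambda$ generates, together with $B$, the unit ideal.

They proved [NT, Theorem 1] that $\mathrm{Maj}(H)\Rightarrow\mathrm{Inv}(cH)$, and that $\mathrm{Inv}(CH)\Rightarrow\mathrm{Maj}(H)$ provided $H\ge C_0H_\Lambda$. Here $c,C,C_0$ are absolute constants, and $H_\Lambda$ is the sum of the harmonic measures of the Privalov shadows of the zeros.

### New results

Call an admissible algebra *degenerate* if there are discs $D(z_n,r_n)$ with $r_n\to1$ on whose union every $f\in\mathcal A$ is bounded.

**Theorem 1.** *Let $\mathcal A$ be admissible.*

1. *We always have (c)⇒(a)⇔(a′)⇔(b).*
2. *If $\mathcal A$ is not degenerate, all four conditions are equivalent.*
3. *If $\mathcal A$ is degenerate, some Blaschke product satisfies (a) but not (c).*

*If $\mathcal K$ is rotation invariant, then $\mathcal A$ is degenerate only when $\mathcal A=H^\infty$.*

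So Theorem A of [MNT] holds in every Hardy–Orlicz algebra above, however fast $\Phi$ grows.

The Smirnov class is the union of these algebras, yet it behaves differently. Put $G=-\log\rho$. For a Blaschke sequence $\Gamma$, let
$$\gamma_\Gamma(\lambda)=\sum_{\mu\in\Gamma,\ \mu\ne\lambda}G(\lambda,\mu),\qquad\lambda\in\Gamma,$$
where the sum runs over all other terms of the sequence. Let $G_1(z)\ge G_2(z)\ge\dots$ be the numbers $G(z,\lambda)$, $\lambda\in\Lambda$, padded with zeros if $\Lambda$ is finite. Put $R_N=\sum_{n>N}G_n$.

Functions defined on subsets of $\mathbb D$ are extended by $0$. For $\varphi\ge0$, define
$$\sigma(\varphi)=\inf\{\nu_{\rm sing}(\mathbb T):\ \nu\ge0,\ \varphi\le P[\nu]\}\in[0,\infty].$$

**Theorem 2.** *For $\mathcal A=\mathcal N^+$, conditions (a), (a′) and (b) are equivalent to each of the following.*

**(d)** *$F/B$ is outer and $\sigma(R_N)\to0$ as $N\to\infty$.*

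**(e)** *$F/B$ is outer, and for every $\varepsilon>0$ one can split $\Lambda$ into finitely many sequences $\Lambda_j$ with $\sum_j\sigma(\gamma_{\Lambda_j})<\varepsilon$.*

*There is a Blaschke product with simple zeros that satisfies these conditions but not (c).*

Thus the implication (a)⇒(c) stated in [MNT, §5] is false. The argument there uses the fact that a function has a majorant once its finite restrictions have majorants that are uniformly bounded at $0$. This holds for $\mathcal N$ but not for $\mathcal N^+$. The assertion there that no singular factor can occur is correct.

**Theorem 3.** *Let $\mathcal A$ be $\mathcal N$ or $\mathcal N^+$. For every Blaschke product $B$, every $H\in\mathcal C$ and every constant $\varepsilon>0$,*
$$\mathrm{Maj}(H+\varepsilon)\Rightarrow\mathrm{Inv}(H),\qquad \mathrm{Inv}(H+\varepsilon)\Rightarrow\mathrm{Maj}(H).$$
*In the second implication it suffices to test single $H^\infty$-interpolating Blaschke products $f$.*

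In particular, if $\inf H>0$, the two thresholds $\sup\{t:\mathrm{Inv}(tH)\}$ and $\sup\{t:\mathrm{Maj}(tH)\}$ are equal. Multiplicative constants do matter here: by [NT, Theorem 3], $\mathrm{Maj}(H)$ need not imply $\mathrm{Maj}((1+\eta)H)$.

## 2. Preliminaries

Unless stated otherwise, $\mathcal A$ is admissible or equal to $\mathcal N^+$.

**Kernels.** Put
$$k(z,w)=1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},\qquad u_A=\sum_{a\in A}k(\cdot,a).$$
Elementary calculus gives
$$k\le2G,\qquad G\le k\ \text{ if }\rho\ge\tfrac12,\qquad k\ge\tfrac34>\log2\ \text{ if }\rho\le\tfrac12. \tag{1}$$
Also $G\le C_ck$ when $\rho\ge c>0$.

Harnack's inequality
$$v(z)\le\frac{1+\rho(z,w)}{1-\rho(z,w)}\,v(w)$$
holds for nonnegative harmonic $v$. It also holds for $v=k(\cdot,a)$, as one sees by moving $w$ to $0$. It passes to sums and suprema. The factor is at most $2$ for $\rho\le1/3$, and at most $3$ for $\rho\le1/2$.

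Next,
$$k(z,a)\le(1-|a|^2)\frac{1-|az|^2}{|1-\bar az|^2}=(1-|a|^2)\operatorname{Re}\frac{1+\bar az}{1-\bar az}. \tag{2}$$
A series of bounded nonnegative harmonic functions that converges at $0$ has its sum in $\mathcal Q$. Hence $u_A$ has a majorant in $\mathcal Q$ for every Blaschke sequence $A$ (compare [HMNT, Proposition 4.1]).

**The algebra.** For $H\in\mathcal C$, the function $\mathcal E_H=\exp(H+i\tilde H)$ is a unit of $\mathcal A$. Every element of $\mathcal A$ has the form $g\mathcal E_H$ with $|g|\le1$. In particular, dividing out zeros by a Blaschke product preserves $\mathcal A$.

Wolff's theorem [Ga, Chapter VIII] states that if $g,f_1,\dots,f_n\in H^\infty$ and $|g|\le\sum|f_i|$, then $g^3$ lies in the ideal of $H^\infty$ generated by the $f_i$. Taking $g=1/\mathcal E_H$, as Mortini did for $\mathcal N$ and $\mathcal N^+$, gives the *corona theorem in $\mathcal A$*: a tuple $f$ generates the unit ideal if $-\log|f|$ is majorized on $\mathbb D$.

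If $f$ is a holomorphic tuple with $|f|\le1$, the Schwarz–Pick lemma applied to $\langle f,e\rangle$, for unit vectors $e$, gives
$$\big||f(z)|-|f(w)|\big|\le\rho(z,w). \tag{3}$$

**The cost of a majorant.** For $\varphi:\mathbb D\to[0,\infty]$, put
$$\|\varphi\|=\inf\{t>0:\varphi\le tH\text{ for some }H\in\mathcal K\},\qquad M(z)=\max_{H\in\mathcal K}H(z).$$
In the Smirnov case, $\mathcal K$, $\|\cdot\|$ and $M$ mean those of $\mathcal N$. The function $M$ is at least $1$ and satisfies Harnack's inequality, so it is continuous. We use four properties.

* **(N1)** The infimum is attained when finite. The cost is monotone, homogeneous and countably subadditive. This follows from compactness and convexity of $\mathcal K$.
* **(N2)** $\|\varphi\|$ is the supremum of $\|\psi\|$ over finite-valued, finitely supported $\psi$ with $0\le\psi\le\varphi$. This follows from the finite intersection property in $\mathcal K$.
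* **(N3)** $\|\varphi1_{\{z\}}\|=\varphi(z)/M(z)$. Consequently, if $\varphi\le KM$ on $S$ and $\|\varphi1_S\|>t>0$, then some finite $E\subset S$ has $t<\|\varphi1_E\|\le t+K$. To see this, use (N2) and add points one at a time.
* **(N4)** In the Smirnov case, every finite-valued, finitely supported $\psi\ge0$ has a bounded harmonic majorant $H$ with $H(0)\le2\|\psi\|$. Take $2H_0(rz)$, with $H_0$ optimal and $r$ near $1$.

For admissible $\mathcal A$, every $f\in\mathcal A$ is bounded on a set $W$ if and only if $M$ is bounded on $W$. One direction is clear. For the other, if $w_j\in W$ and $H_j\in\mathcal K$ satisfy $H_j(w_j)\ge4^j$, then $\mathcal E_H$ with $H=\sum2^{-j}H_j$ is unbounded on $W$.

If $\mathcal K$ is rotation invariant, $M$ is a nondecreasing function of $|z|$, by the maximum principle. Degeneracy then forces $M$ to be bounded, so $\mathcal A=H^\infty$. This proves the last sentence of Theorem 1.

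The next lemma is essentially [HMNT, Theorem 1.6].

**Lemma 1.** *In the Smirnov case, $\sigma(\varphi)=\inf_n\|\varphi1_{\{\varphi\ge n\}}\|$. Moreover, $\varphi$ is majorized if and only if $\sigma(\varphi)=0$.*

*Proof.* If $H\ge0$ is harmonic and $\varphi\le H$ on $\{\varphi\ge n\}$, then $\varphi\le n+H$. So $\sigma(\varphi)\le H(0)$.

Conversely, suppose $\varphi\le P[w]+P[\nu]$ with $0\le w\in L^1$ and $\nu\ge0$ singular. On $\{\varphi\ge n\}$ we have
$$(1-L/n)\varphi\le P[(w-L)^+]+P[\nu].$$
Letting $n\to\infty$ and then $L\to\infty$ proves the formula.

A majorized function clearly has $\sigma=0$. Suppose $\sigma(\varphi)=0$. Choose $n_j\uparrow\infty$ and harmonic $H_j\ge\varphi1_{\{\varphi\ge n_j\}}$ with $H_j(0)\le2^{-j}$. Let $g_j=H_j+i\tilde H_j$ with $\tilde H_j(0)=0$. Writing $L=n_{j+1}$, put
$$H_j'=2\operatorname{Re}\frac{Lg_j}{L+g_j}\ge2L-\frac{2L^2}{L+H_j}\ge\min(H_j,L).$$
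This function is bounded and harmonic, and $H_j'(0)\le2^{1-j}$. So $n_1+\sum H_j'$ belongs to $\mathcal Q$ and majorizes $\varphi$. ∎

The following sufficient condition is known for the classes treated in [HMNT] and [Ha]. We prove it with Jones's interpolation formula [Jo].

**Lemma 2.** *A Blaschke sequence $\Gamma$ with $\gamma_\Gamma$ majorized is $\mathcal A$-interpolating.*

*Proof.* Order $\Gamma=(\lambda_n)$ by increasing modulus. Put
$$q_n(z)=\Big(\frac{1-|\lambda_n|^2}{1-\bar\lambda_nz}\Big)^2,\qquad V_n(z)=\sum_{j\ge n}(1-|\lambda_j|^2)\frac{1+\bar\lambda_jz}{1-\bar\lambda_jz}.$$
Since $\operatorname{Re}V_n\ge\sum_{j\ge n}|q_j|$, we have $\sum_n|q_ne^{-V_n}|\le\int_0^\infty e^{-t}dt=1$. Also
$$\operatorname{Re}V_n(\lambda_n)\le2\sum_{j\ge n}k(\lambda_n,\lambda_j)\le2+4\gamma_\Gamma(\lambda_n).$$
Let $B_n$ be the Blaschke product of $\Gamma\setminus\{\lambda_n\}$. If $|c_n|\le e^{-2-5\gamma_\Gamma(\lambda_n)}$, then
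$$g=\sum_nc_n\frac{B_n}{B_n(\lambda_n)}\,q_n\,e^{V_n(\lambda_n)-V_n}$$
satisfies $|g|\le1$ and $g(\lambda_n)=c_n$.

Given data $w$, choose $H\in\mathcal C$ with $H\ge\log^+|w|+2+5\gamma_\Gamma$ on $\Gamma$. Take $c_n=w(\lambda_n)/\mathcal E_H(\lambda_n)$. Then $g\mathcal E_H$ interpolates $w$. ∎

## 3. Majorants can be tested on sparse sets

**Lemma 3.** *Let $A$ be a finite set with $\rho(a,b)\ge1/3$ for $a\ne b$. Let $c_a>0$ satisfy $\sum_{b\ne a}c_bG(a,b)\le c_a$ for all $a\in A$. Let $H\ge0$ be harmonic, with $H(a)\ge c_a$ on $A$. Then*
$$V:=\sum_ac_aG(\cdot,a)\le6H\ \text{ outside }\bigcup_aD(a,\tfrac19),\qquad \sum_ac_ak(\cdot,a)\le12H\ \text{ on }\mathbb D.$$

*Proof.* The function $V_a=V-c_aG(\cdot,a)$ is nonnegative and harmonic in $D(a,1/3)$. On $\overline{D(a,1/9)}$, Harnack's inequality gives $V_a\le2c_a$ and $H\ge\frac45c_a$. So $V\le(2+\log9)c_a\le6H$ on the boundary of this disc. Since $V$ vanishes on $\mathbb T$, the maximum principle gives the first estimate.

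Outside the discs, the second estimate follows from $k\le2G$. In $D(a,1/9)$, the sum is at most $c_a+2V_a\le5c_a\le12H$. ∎

**Lemma 4.** *Every finite $E\subset\mathbb D$ has a subset $A$ with the following property. If $H\ge0$ is harmonic and $H\ge1$ on $A$, then $H\ge1/6$ on $E$ and $u_A\le12H$ on $\mathbb D$.*

*Proof.* Choose $A\subset E$ to maximize $\#A-\sum_{\{a,b\}\subset A}G(a,b)$, the sum being over unordered pairs of distinct points. Comparing with the removal of a point gives $\gamma_A\le1$, so distinct points of $A$ have $\rho\ge1/e$. Comparing with the addition of a point gives $\sum_{a\in A}G(z,a)\ge1$ on $E\setminus A$.

Now apply Lemma 3 with $c_a=1$, recalling that $H\ge4/5$ on each $D(a,1/9)$. ∎

**Lemma 5.** *Let $\|\cdot\|$ be the cost for $\mathcal N$. Let $E$ be finite, $\varphi:E\to(0,\infty)$, and $0<\eta\le1/2$. There is $A\subset E$ with $\gamma_A\le\eta$ and*
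$$\frac{\eta}{16}\|\varphi1_E\|\le\sum_{a\in A}\varphi(a)(1-|a|^2)\le12\|\varphi1_A\|.$$

*Proof.* We use duality, as in [HMNT, Theorem 1.4]. In $\mathbb R^E$, separate $\varphi$ from the closed convex set of vectors dominated by some $P[\nu]$ with $\nu\ge0$ and $\nu(\mathbb T)\le\frac12\|\varphi1_E\|$. This gives $\mu_a\ge0$ with
$$\sum_a\mu_a\frac{1-|a|^2}{|\zeta-a|^2}\le1\quad(\zeta\in\mathbb T),\qquad S:=\sum_a\mu_a\varphi(a)\ge\tfrac12\|\varphi1_E\|.$$
By the maximum principle,
$$\sum_a\mu_a\frac{1-|az|^2}{|1-\bar az|^2}\le1,\qquad z\in\mathbb D. \tag{4}$$
The numerator in (4) is at least $1-|a|^2$ and at least $1-|z|^2$. In particular, taking $z=a$ gives $\mu_a\le1-|a|^2$.

Let $\theta=\eta/4$. Form a random set $A_0$ by selecting each $a$ independently with probability $\theta\mu_a/(1-|a|^2)$. Put
$$X_a=\sum_{b\in A_0\setminus\{a\}}k(a,b),\qquad Y_a=\sum_{b\in A_0\setminus\{a\}}\varphi(b)k(a,b).$$
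Both are independent of the event $a\in A_0$. By (4), we have $\mathbb EX_a\le\theta$ and
$$\sum_a\mu_a\mathbb EY_a\le\theta\sum_b\mu_b\varphi(b)\sum_a\mu_a\frac{1-|a|^2}{|1-\bar ab|^2}\le\theta S.$$
Let $A=\{a\in A_0:X_a\le\eta,\ Y_a\le\varphi(a)\}$. Markov's inequality gives
$$\mathbb E\sum_{a\in A}\varphi(a)(1-|a|^2)\ge\theta\sum_a\mu_a\varphi(a)\Big(1-\frac{\mathbb EX_a}\eta-\frac{\mathbb EY_a}{\varphi(a)}\Big)\ge\frac{\theta S}2 .$$
Fix an outcome for which the sum is at least $\theta S/2$. This gives the lower estimate.

Distinct points of $A$ have $k\le1/2$, hence $\rho>1/2$ and $G\le k$. So $\gamma_A\le\eta$, and Lemma 3 applies with $c_a=\varphi(a)$. Its second estimate at $z=0$ gives the upper estimate. ∎

**Proposition 6.** *Let $\varphi:\mathbb D\to[0,\infty)$ be bounded on compact sets and not majorized.*

1. *There is a Blaschke set $A\subset\{\varphi>0\}$ on which $\varphi$ is not majorized, such that $u_A$ is majorized on $\mathbb D$ and $\sup_z\#(A\cap D(z,1/2))<\infty$.*
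2. *If $\mathcal A$ is $\mathcal N$ or $\mathcal N^+$, then $A$ can be chosen with $\sup\gamma_A$ arbitrarily small.*

*Proof.* Fix $0<\eta\le1/2$.

Suppose first that $\varphi/M$ is unbounded. Choose $a_j$ with $\varphi(a_j)/M(a_j)\to\infty$. Then $|a_j|\to1$, so after passing to a subsequence we have $\sum_{i<j}G(a_i,a_j)\le2^{-j}\eta$ for each $j$. The set $A=\{a_j\}$ has $\gamma_A\le\eta$. Lemma 3, applied to finite subsets with $H=1$, gives $u_A\le12$. Since every $H\in\mathcal C$ is $O(M)$, both parts follow.

Now suppose $\varphi\le KM$. In the admissible case let $t_m=m$. In the Smirnov case let $t_m=\delta$, where $0<\delta<\sigma(\varphi)$. By (N3) and Lemma 1, for any $L_m\ge m$ there is a finite set
$$E_m\subset\{\varphi\ge L_m\}\quad\text{with}\quad t_m<\|\varphi1_{E_m}\|\le t_m+K .$$
If $A_m\subset E_m$ and $\|\varphi1_{A_m}\|\ge ct_m$ for a fixed $c>0$, then $\varphi$ is not majorized on $\bigcup A_m$. In the Smirnov case this again uses Lemma 1.

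*Part 1.* Take $L_m=2^m$. Apply Lemma 4 to each set $E_m\cap\{2^j\le\varphi<2^{j+1}\}$, $j\ge m$, and let $A_m$ be the union of the resulting subsets. If $H\ge0$ is harmonic and $H\ge\varphi$ on $A_m$, then $12H\ge\varphi$ on $E_m$, and $u_{A_m}\le12\sum_{j\ge m}2^{-j}H$. Therefore
$$\|\varphi1_{A_m}\|\ge t_m/12,\qquad\|u_{A_m}\|\le24\cdot2^{-m}(t_m+K).$$
So $A'=\bigcup A_m$ has $\|u_{A'}\|<\infty$. Thus $A'$ is a Blaschke set and $u_{A'}$ is majorized, using (2) in the Smirnov case. Also $\varphi$ is not majorized on $A'$.

Partition $\mathbb D$ into cells of $\rho$-diameter at most $1/2$, so that each $D(z,1/2)$ meets a bounded number of cells. In each cell that meets $A'$, keep one point of $A'$ where $\varphi$ is largest. Call the resulting set $A$. If $\varphi\le H$ on $A$, then $\varphi\le3H$ on $A'$. So $A$ has the required properties.

*Part 2.* Take $A_m\subset E_m$ from Lemma 5. Then
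$$\|\varphi1_{A_m}\|\ge\frac{\eta t_m}{192},\qquad\sum_{b\in A_m}(1-|b|^2)\le\frac{12(t_m+K)}{L_m}.$$
Choose $L_m$ inductively so large that the sum of $k(a,b)$ over $a\in A_1\cup\dots\cup A_{m-1}$ and $b\in A_m$ is at most $2^{-m}\eta$. By (1), the set $A=\bigcup A_m$ has $\gamma_A\le2\eta$. As before, $u_A\le 12$. ∎

## 4. Proof of (c)⇒(a)⇔(a′)⇔(b)

This section applies to $\mathcal N^+$ as well. It follows the scheme of [GMN] and [MNT], with Proposition 6 supplying the test function.

Multiplying $F$ by a unit, we assume from now on that $|F|\le1$. Put
$$U=-\log|F|,\qquad h=-\log|F/B|,\qquad u=h+u_\Lambda .$$
Then $h\ge0$ is harmonic, and $u\le2U$.

**(c)⇒(a).** Let $\Lambda_j$ be the interpolating pieces. Choose $g_{ij}\in\mathcal A$ equal to $\bar f_i/|f|^2$ on $\Lambda_j$. Then $1-\sum_if_ig_{ij}\in B_{\Lambda_j}\mathcal A$. The product over $j$ lies in $B\mathcal A=F\mathcal A$, and expanding it gives (a).

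**(a)⇒(a′)** is trivial.

**(a′)⇒(b).** Suppose $U$ is not majorized on $\Omega_H$. The function $\varphi$ equal to $U$ on $\Omega_H$ and to $0$ elsewhere is bounded on compact sets. Take $A\subset\Omega_H$ from Proposition 6(1).

If $\lambda\in\Lambda$ and $a\in A\cap D(\lambda,1/2)$, then $G(a,\lambda)\le H(a)\le3H(\lambda)$. So by (1),
$$-\log|B_A|\le CH+u_A\quad\text{on }\Lambda .$$
By (a′), there are $g_1,g_2\in\mathcal A$ with $g_1B_A+g_2F=1$. Then $U=\log|g_2|$ on $A$, so $U$ is majorized on $A$. This is a contradiction.

**(b)⇒(a).** We may assume $|f|\le1$ on $\mathbb D$ and $|f|\ge e^{-H}$ on $\Lambda$. If $z\notin\Omega_{2H+\log3}$, some $\lambda\in\Lambda$ has $\rho(z,\lambda)<e^{-2H(z)}/3$. Harnack's inequality and (3) then give $|f(z)|\ge\frac23e^{-2H(z)}$. On $\Omega_{2H+\log3}$, the function $U$ is majorized. So the corona theorem in $\mathcal A$ applies to the tuple $(f,F)$. ∎

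## 5. Proof of (b)⇒(c) for nondegenerate algebras

For $H\in\mathcal C$, put
$$T_H(z)=\sum_{\lambda\in\Lambda}\min\big(G(z,\lambda),H(z)\big).$$
The next lemma finds a point near $z$ that is not too close to $\Lambda$, an idea taken from [MNT, Lemma 1.1].

**Lemma 7.** *Assume (b). For every $H\in\mathcal C$, the function $u+T_H$ is majorized on $\{u_\Lambda\le e^H\}$. If $u_\Lambda$ is majorized on $\mathbb D$, then so are $h$ and every $T_H$.*

*Proof.* Suppose $u_\Lambda(z)\le e^{H(z)}$. By (1), the disc $D(z,1/2)$ contains $n\le\frac43e^{H(z)}$ zeros. Let $r=e^{-H(z)}/4$.

Move $z$ to $0$ by an automorphism. Some point of $[0,r]$ is at distance at least $r/(2n+2)$ from the moduli of these $n$ zeros. Moving back, we obtain $w$ with
$$\rho(z,w)\le r,\qquad\rho(w,\Lambda)\ge\frac r{2n+2}\ge\frac{e^{-2H(z)}}{20}.$$
By Harnack's inequality, $w\in\Omega_{4H+3}$. So (b) gives $H'\in\mathcal C$, independent of $z$, with $U(w)\le H'(w)\le2H'(z)$. Also $u(z)\le2u(w)\le4U(w)$.

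For every $\lambda\in\Lambda$, we have $\rho(w,\lambda)\le2\max(\rho(z,\lambda),e^{-H(z)})$. Using (1), separately for $\rho(z,\lambda)\le1/2$ and $\rho(z,\lambda)>1/2$, we get
$$\min\big(G(z,\lambda),H(z)\big)\le G(w,\lambda)+k(z,\lambda).$$
Thus $T_H(z)\le U(w)+u(z)$, which proves the first assertion.

For the second, add a majorant of $u_\Lambda$ to $H$. This only increases $T_H$, and it makes $\{u_\Lambda\le e^H\}=\mathbb D$. ∎

The following lemma is the only place where nondegeneracy is used.

**Lemma 8.** *If $\mathcal A$ is admissible and nondegenerate, and (b) holds, then $u_\Lambda$ is majorized.*

*Proof.* Write $s=u_\Lambda$. By (2), the mean of $k(\cdot,\lambda)$ over $|z|=r$ is at most $1-|\lambda|^2$, and it tends to $0$ as $r\to1$. By dominated convergence, the means of $s$ over these circles tend to $0$.

*Step 1. There are $\tau\ge1$ and $L>0$ such that no set $E\subset\{s\ge L\}$ satisfies $\tau\le\|s1_E\|\le2\tau$.*

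Suppose not. Choose $L_m$ so that $\log x\le2^{-m}x/(2m)$ for $x\ge L_m$. There are sets $E_m\subset\{s\ge L_m\}$ with $m\le\|s1_{E_m}\|\le2m$. Choose $H_m\in\mathcal K$ with $s\le2mH_m$ on $E_m$, and put $H=\sum2^{-m}H_m\in\mathcal K$.

Then $\log s\le H$ on every $E_m$. By Lemma 7, $s$ is majorized on $\bigcup E_m$. This contradicts $\|s1_{E_m}\|\ge m$.

*Step 2.* Applying Step 1 to single points shows that $\{s\ge L\}$ is the union of the disjoint relatively closed sets
$$Y=\{s\ge L,\ s\le\tau M\},\qquad Z=\{s\ge L,\ s\ge2\tau M\}.$$
By (N3) and Step 1, $\|s1_Y\|\le\tau$. It remains to show that $s$ is bounded on $Z$.

At a boundary point of $Z$ in $\mathbb D$ we have $s=L$, and hence $M\le L/2$. For $H\in\mathcal K$, the function $q=(H-L)^+1_Z$ therefore vanishes near $\partial Z\cap\mathbb D$. So $q$ is continuous and subharmonic in $\mathbb D$.

Moreover $0\le q\le M1_Z\le s$. The circle means of $q$ are nondecreasing and tend to $0$, so $q=0$. Since $H\in\mathcal K$ was arbitrary, $M\le L$ on $Z$.

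Suppose $z_n\in Z$ and $s(z_n)\to\infty$. Harnack's inequality gives discs $D(z_n,r_n)\subset\{s\ge L\}$ with $r_n\to1$. These discs are connected, so they lie in $Z$. Thus $M$ is bounded on their union, contrary to nondegeneracy. ∎

The next lemma takes the place of [MNT, Theorem B]. It holds for $\mathcal N^+$ as well.

**Lemma 9.** *If $T_H$ is majorized for every $H\in\mathcal C$, then $\|G_N\|\to0$.*

*Proof.* Otherwise, by monotonicity, $\|G_N\|>\delta>0$ for all $N$. By (N2) and scaling, there are finitely supported $\psi_m\le G_{4^m}$ with $\|\psi_m\|=\delta$. Choose $H_m\in2\delta\mathcal K$ with $H_m\ge\psi_m$. In the Smirnov case take $H_m$ bounded, by (N4).

Then $H=\sum2^{-m}H_m\in\mathcal C$, and
$$T_H\ge4^m\min(G_{4^m},H)\ge2^m\psi_m\quad\text{for all }m .$$
So $\|T_H\|=\infty$, a contradiction. ∎

**Lemma 10.** *Suppose $R_N\le H$, where $H$ is harmonic and $H\ge N\log3$. Then $\Lambda$ splits into $4N$ sequences $\Lambda_j$ with $\gamma_{\Lambda_j}\le3H/(2N)$.*

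*Proof.* Join two terms $\lambda,\mu$ of $\Lambda$ by an edge when $G(\lambda,\mu)>\max(H(\lambda),H(\mu))/N$. Since $G_{2N}\le R_N/N\le H/N$, each term has fewer than $2N$ neighbours.

If two terms $\lambda,\mu$ are not joined, then $G(\lambda,\mu)\le2H(\lambda)/N$. This follows from Harnack's inequality when $\rho(\lambda,\mu)\le1/3$, and from $G\le\log3$ otherwise. So the sum of $G(\lambda,\mu)$ over all other terms $\mu$ not joined to $\lambda$ is at most
$$N\cdot\frac{2H(\lambda)}N+R_N(\lambda)\le3H(\lambda).$$

Consider the first $p$ terms. Among their proper colourings with $4N$ colours, choose one that minimizes the sum of $G$ over pairs of equal colour. For each $\lambda$, at least $2N$ colours are not used by its neighbours. Recolouring $\lambda$ with one of them cannot lower the sum. Hence the sum of $G(\lambda,\mu)$ over the other terms of its own colour is at most $3H(\lambda)/(2N)$.

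A diagonal subsequence as $p\to\infty$ gives the required partition. ∎

**Proof of Theorem 1(2).** Assume (b). By Lemmas 8 and 7, $h$ and all the $T_H$ are majorized. In particular, $F/B$ is a unit.

By Lemma 9, $G_N\le H$ for some $N$ and some $H\in\mathcal C$. Then $R_N\le T_H$, so $R_N$ is majorized. Lemmas 10 and 2 give (c). ∎

## 6. Degenerate algebras

We prove Theorem 1(3). As in the example in [GMN], the zeros will be very dense wherever the product is small.

Let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance, and let $\Delta(c,t)$ be the closed ball of radius $t$. Its hyperbolic area is at most $Ce^t$, and is comparable to $t^2$ for $t\le1$.

Let $W$ be a union of arbitrarily large balls on which every $f\in\mathcal A$ is bounded. Then $W$ contains balls of any given radius with centres arbitrarily far from $0$. So we can choose $c_n$ with $\Delta(c_n,n+1)\subset W$ and $d(c_n,c_m)\ge2(n+m)$ for $n\ne m$.

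For $1\le j\le n$, let $S_{n,j}$ be a maximal subset of $\Delta(c_n,n-j)$ with mutual $d$-distances at least $1/j$. Let $\Lambda$ consist of all the $S_{n,j}$, with multiplicities.

By (2) and Möbius invariance, the mean of $k(z,\cdot)$ over any hyperbolic circle centred at $c_n$ is at most $k(z,c_n)\le4e^{-d(z,c_n)}$. The open balls of radius $1/(2j)$ around the points of $S_{n,j}$ are disjoint. Integrating over them with respect to hyperbolic area, and using Harnack's inequality, we get
$$u_{S_{n,j}}(z)\le Cj^2\int_{\Delta(c_n,n-j+1)}k(z,\cdot)\le Cj^2e^{-j}\,e^{n-d(z,c_n)} .$$
For each $z$, at most one $n$ has $d(z,c_n)<2n$. Summing over $j$ and $n$ gives
$$u_\Lambda(z)\le C+C\sup_ne^{n-d(z,c_n)}<\infty .$$
So $\Lambda$ is a Blaschke sequence.

If $d(z,\Lambda)>1/j$, maximality of the $S_{n,j}$ gives $d(z,c_n)>n-j$ for all $n$. Hence $u_\Lambda(z)\le Ce^j$. It follows that $-\log|B|$ is bounded on $\{\rho(\cdot,\Lambda)\ge c\}$ for every $c>0$.

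Every $H\in\mathcal C$ is bounded on $W$, and $d(\cdot,\Lambda)\ge1$ outside $W$. So $\rho(\cdot,\Lambda)$ is bounded below on $\Omega_H$. Thus $B$ satisfies (b), and hence (a).

Every $\mathcal A$-interpolating $\Gamma\subset\Lambda$ is separated. Otherwise, choose disjoint pairs in $\Gamma$ whose distances tend to $0$, and interpolate the values $0$ and $1$ on each pair. The interpolant is bounded on $W$, which contradicts the Schwarz lemma.

However, $\Delta(c_n,1)$ contains at least $n$ terms of $\Lambda$. So $\Lambda$ is not a finite union of separated sequences, and (c) fails. This completes the proof of Theorem 1. ∎

## 7. The Smirnov class: proof of Theorem 2

Section 4 gives (a)⇔(a′)⇔(b). Recall that the units of $\mathcal N^+$ are the outer functions, and that $u_\Lambda$ is always majorized, by (2).

**(b)⇒(d).** By Lemma 7, $F/B$ is a unit and all the $T_H$ are majorized. By Lemma 9, there are $N_m$ with $\|G_{N_m}\|\le2^{-m}$.

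Suppose $\sigma(R_N)>\delta>0$ for all $N$. By Lemma 1 and (N2), there are finite sets $E_m\subset\{R_{N_m}\ge m\}$ with $\|R_{N_m}1_{E_m}\|>\delta$. By (N4), there are bounded harmonic $H_m\ge G_{N_m}1_{E_m}$ with $H_m(0)\le2^{1-m}$.

Then $H=\sum H_m\in\mathcal Q$, and $T_H\ge R_{N_m}\ge m$ on $E_m$. Lemma 1 gives $\sigma(T_H)\ge\delta$, a contradiction.

**(d)⇒(e).** Choose $N$ and a harmonic majorant $H$ of $R_N$ with singular mass less than $\varepsilon/6$. Add the constant $N\log3$ to $H$ and apply Lemma 10. This gives
$$\sum_j\sigma(\gamma_{\Lambda_j})<4N\cdot\frac3{2N}\cdot\frac\varepsilon6=\varepsilon .$$

**(e)⇒(b).** Fix $H\in\mathcal Q$ and $\varepsilon>0$. Choose a partition of $\Lambda$ and harmonic majorants $H_j\ge\gamma_{\Lambda_j}$ with total singular mass less than $\varepsilon$.

Let $z\in\Omega_H$, and let $\lambda$ be a point of $\Lambda_j$ nearest to $z$. If $\rho(z,\lambda)\ge1/2$, then $-\log|B_{\Lambda_j}(z)|\le u_{\Lambda_j}(z)$.

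Suppose instead that $\rho(z,\lambda)<1/2$. Each other $\mu\in\Lambda_j$ has $\rho(\lambda,\mu)\le2\rho(z,\mu)$. By (1), $G(z,\mu)\le G(\lambda,\mu)+k(z,\mu)$. Also $G(z,\lambda)\le H(z)$ and $H_j(\lambda)\le3H_j(z)$. In both cases, therefore,
$$-\log|B_{\Lambda_j}(z)|\le H(z)+3H_j(z)+u_{\Lambda_j}(z).$$
Summing over $j$ gives $\sigma(U1_{\Omega_H})\le3\varepsilon$. Since $\varepsilon$ is arbitrary, Lemma 1 gives (b).

**The counterexample.** Let $x(t)=\tanh(t/2)$ and $P_1(z)=\operatorname{Re}\frac{1+z}{1-z}$. Then
$$P_1(x(t))=e^t,\qquad\rho(x(t),x(t'))=\tanh(|t-t'|/2).$$
Let $(m_n)=(1,1,2,1,2,3,\dots)$. Thus $m_n\le n$, and every positive integer occurs infinitely often. Put
$$\delta_n=\frac1{2n}\exp\Big(-\frac{e^n}{m_n^2}\Big),\qquad C_n=\{x(n+j\delta_n):0\le j<m_n\},\qquad\Lambda=\bigcup_{n\ge1}C_n .$$
Since $\sum ne^{-n}<\infty$, this is a Blaschke sequence. Different clusters $C_n$ are at hyperbolic distance at least $1/2$.

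*Condition (e) holds.* Fix $N$. The clusters with $m_n\le N$ can be split into $N$ sequences, each containing at most one point of each cluster. Each such sequence has $\gamma\le Cu_\Lambda$, so $\sigma(\gamma)=0$.

Let $\Lambda'$ be the union of the remaining clusters. For $\lambda\in C_n\subset\Lambda'$,
$$\gamma_{\Lambda'}(\lambda)\le Cu_\Lambda(\lambda)+m_n\log\frac4{\delta_n}\le Cu_\Lambda(\lambda)+\frac{e^n}N+n\log(8n)\le Cu_\Lambda(\lambda)+\frac2NP_1(\lambda)+C(N).$$
So $\sigma(\gamma_{\Lambda'})\le2/N$, and (e) follows.

*Condition (c) fails.* Suppose $\Lambda$ is a union of $N$ sequences that are interpolating for $\mathcal N^+$. One of them contains two points $\lambda_n,\lambda_n'\in C_n$ for infinitely many $n$ with $m_n=N+1$.

Take $f\in\mathcal N^+$ with $f(\lambda_n)=1$ and $f(\lambda_n')=0$, and take $H\in\mathcal Q$ with $|f|\le e^H$. Applying (3) to $f/\mathcal E_H$ gives
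$$e^{-H(\lambda_n)}\le\rho(\lambda_n,\lambda_n')\le\exp\big(-e^n/(N+1)^2\big).$$
So $(1-|\lambda_n|)H(\lambda_n)$ does not tend to $0$. This is impossible for the Poisson integral of an integrable function. ∎

## 8. The invertibility threshold: proof of Theorem 3

We need two elementary facts. The first is a form of Hoffman's lemma.

**Fact A.** *Given $\varepsilon>0$, if $\sup\gamma_A$ is small enough, then $|B_A|\ge e^{-\varepsilon/2}\rho(\cdot,A)$ on $\mathbb D$.*

It suffices to treat finite $A$. Let $r=e^{-\varepsilon/4}$ and suppose $\gamma_A\le\eta$. For small $\eta$, Harnack's inequality in $D(a,e^{-\eta})$ gives
$$\sum_{b\ne a}G(\cdot,b)\le\eta\,\frac{e^{-\eta}+r}{e^{-\eta}-r}\le\frac\varepsilon4\quad\text{on }\overline{D(a,r)}.$$
This proves the estimate in these discs. On their boundaries $-\log|B_A|\le\varepsilon/2$, and the maximum principle gives the same bound outside them.

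**Fact B.** *There is $L=L(\varepsilon)$ such that $|H(z)-H(w)|\le\varepsilon/2$ whenever $H(z)\ge L$ and*
$$\rho(z,w)\le e^{-\varepsilon/2}\max\big(e^{-H(z)},e^{-H(w)}\big).$$

Indeed, $\rho(z,w)\le e^{-\varepsilon/2}$ gives $H(w)\ge cH(z)$ with $c=c(\varepsilon)\in(0,1)$. So $\rho(z,w)\le e^{-cH(z)}$. Harnack's inequality now gives $|H(z)-H(w)|\le C(\varepsilon)H(z)e^{-cH(z)}$, which is small when $H(z)$ is large.

**$\mathrm{Maj}(H+\varepsilon)\Rightarrow\mathrm{Inv}(H)$.** Let $|f|\le1$ on $\mathbb D$ and $|f|\ge e^{-H}$ on $\Lambda$. The function $-\log|B|$ is majorized on $\Omega_{H+\varepsilon}$. It is also majorized on $\{\rho(\cdot,\Lambda)\ge e^{-2L}/3\}$, where it is at most $Cu_\Lambda$.

Let $z$ lie in neither set, and let $\lambda$ be a nearest zero. If $H(z)\ge L$, then Fact B and (3) give
$$|f(z)|\ge(e^{-\varepsilon/2}-e^{-\varepsilon})e^{-H(z)}.$$
If $H(z)<L$, then $H(\lambda)\le2L$, and (3) gives $|f(z)|\ge\frac23e^{-2L}$. So the corona theorem applies to $(f,B)$.

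**$\mathrm{Inv}(H+\varepsilon)\Rightarrow\mathrm{Maj}(H)$.** Suppose $\mathrm{Maj}(H)$ fails. On $\Omega_H\cap\{H<L\}$ we have $-\log|B|\le Cu_\Lambda$. So $-\log|B|$ is not majorized on $\Omega_H\cap\{H\ge L\}$.

Proposition 6(2) gives a subset $A$ of this set on which $-\log|B|$ is not majorized, with $\sup\gamma_A$ small enough for Fact A. By Carleson's interpolation theorem, $A$ is $H^\infty$-interpolating.

For $a\in A$ and $\lambda\in\Lambda$, we have $\rho(a,\lambda)\ge e^{-H(\lambda)-\varepsilon/2}$. Otherwise Fact B would give $\rho(a,\lambda)<e^{-H(a)}$, contrary to $a\in\Omega_H$. By Fact A,
$$|B_A|\ge e^{-H-\varepsilon}\quad\text{on }\Lambda .$$
An identity $g_1B_A+g_2B=1$ in $\mathcal A$ would give $-\log|B|=\log|g_2|$ on $A$, which is impossible. So $\mathrm{Inv}(H+\varepsilon)$ fails for $f=B_A$. ∎
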